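\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\B}{{\mathcal{B}}}
\newcommand{\C}{{\mathcal{C}}}
\newcommand{\DD}{{\mathcal{D}}}
\newcommand{\PP}{{\mathcal{P}}}
\newcommand{\D}{{\mathbb{D}}}
\newcommand{\KK}{{\mathbb{K}}}
\newcommand{\Q}{{\mathbb{Q}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\Cat}{{\mathbf{Cat}}}
\newcommand{\Set}{{\mathbf{Set}}}
\newcommand{\e}{\varepsilon}
\newcommand{\un}{\bar{\eta}}
\newcommand{\id}{{\textnormal{id}}}
\newcommand{\op}{{\textnormal{op}}}

\begin{document}

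\title[Multicategories over arbitrary operads]{Generalized Multicategories over Arbitrary Categorical Operads}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Elmendorf constructed an adjunction between algebras and generalized
multicategories for a $\Sigma$-free operad in $\Cat$. We remove the
freeness hypothesis. For every operad of categories, with or without a
group action, the adjunction exists, is both monadic and comonadic, and
is an equivalence of homotopy theories. We then prove that these
multicategories model all simplicial algebras over the nerve of the
operad if and only if the operad is $\Sigma$-free.
\end{abstract}

\maketitle

\tableofcontents

\part{Introduction and constructions}

\section{Introduction}

This paper develops generalized multicategories over an arbitrary operad
of categories, and determines what is lost when the symmetric groups do
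not act freely. Let $\DD$ be an operad in $\Cat$ with monad $\D$. When
$\DD$ is $\Sigma$-free, meaning that each $\Sigma_n$ acts freely on
$\DD(n)$, Elmendorf \cite{E} defined $\D$-multicategories and an
underlying multicategory functor $U$ on $\D$-algebras. His main theorem
\cite[Theorem 6.1]{E} gives $U$ a left adjoint $L$. Both the definition
and the proof rely on freeness, which makes the associated monads on sets
Cartesian. The simplest case left out is the terminal operad, whose
algebras are the strictly commutative monoidal categories.

There are several precedents for such an adjunction. For Cartesian monads
a monadic adjunction of this kind appears in the work of Leinster
\cite{L} and Hermida \cite{He}, and Cruttwell and Shulman \cite{CS} give a
general framework for monads on virtual double categories. For
permutative categories, Elmendorf and Mandell \cite[Section 4]{EM}
constructed the adjunction and showed it to be comonadic, and Johnson and
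Yau \cite{JY} showed it to be an equivalence of homotopy theories. Our
definition is an instance of Burroni's $T$-categories \cite{Bu}, which
make sense for any monad, and whose nerves were recently studied by Fujii
and Lack \cite{FL}. The use of codescent objects to construct left
adjoints of this sort is due to Lack \cite{La}; see also Weber \cite{W}.

The homotopical part of the paper descends from Thomason's theorem
\cite{T} that symmetric monoidal categories model all connective spectra,
and from its refinement by Mandell \cite{Ma}. Fiedorowicz, Stelzer and
Vogt \cite{FSV} proved that the algebras in $\Cat$ over a $\Sigma$-free
operad model all algebras in spaces. Lenz \cite{Le} proved the
corresponding equivariant statement for the $E_\infty$ structures of
Guillou and May \cite{GM}.

We prove two main theorems, each for an arbitrary operad $\DD$ of
categories with an action of a group $G$. The first, Theorem
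\ref{main}, says that $U$ has an explicit left adjoint $L$, that the unit
is fully faithful, and that the adjunction is both monadic and comonadic.
It follows that $L$ and $U$ are inverse equivalences of homotopy
theories. For $\Sigma$-free $\DD$ our multicategories and our adjunction
are those of \cite{E}. The second, Theorem \ref{second}, says that
$\D$-multicategories, or equally $\D$-algebras, model all
$N\DD$-algebras in simplicial $G$-sets \emph{if and only if} $\DD$ is
$\Sigma$-free. So the adjunction needs no freeness at all, while the
comparison with spaces needs exactly that. Combined with Lenz's work, our
results also answer the question in \cite{E} of producing equivariant
spectra from $\D$-multicategories: for finite $G$, every connective
genuine $G$-spectrum arises from a multicategory over the Guillou--May
operad.

Two arguments may be of independent interest. One is a short construction
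of a homotopy inverse to the nerve, which works equivariantly for every
$\Sigma$-free operad. Like Mandell's inverse $K$-theory functor, it is a
Grothendieck construction equipped with a last vertex map. For trivial
$G$ it gives another proof of the comparison in \cite{FSV}. The other is
an obstruction showing that a single operation with nontrivial stabilizer
prevents $K(\Z,2)$ from being modeled. To our knowledge the equivariant
comparison for general operads, its converse, and Theorem \ref{main} for
operads that are not $\Sigma$-free are new.

Part 1 contains the definitions, constructions and statements, and ends
with a section on $2$-monads that do not come from operads. Part 2
contains the proofs, in the same order.

\section{Preliminary Constructions}

Fix a discrete group $G$, which the reader may take to be trivial.
Operads, algebras and multicategories are formed in small categories with
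$G$-action, and their structure maps and the maps between them are
equivariant. Algebras and their maps are strict. Our constructions
commute with forgetting the action, and statements about individual
objects, morphisms or presheaves refer to the underlying categories.
Sets are regarded as discrete categories, $\C_0$ is the set of objects of
$\C$, and $[k]$ is the poset $\{0<\dots<k\}$.

Let $\DD$ be any operad. Its monad is
\[
\D\C=\coprod_{n\ge0}(\DD(n)\times\C^n)/\Sigma_n,
\]
with orbits formed in $\Cat$. We write $\mu$ and $\eta$ for the product
and unit, $\br{c}$ for $\eta(c)$, and $d\br{c_1,\dots,c_n}$ for the image
of $(d,c_1,\dots,c_n)$ in $\D\C$. The action of $d\in\DD(n)$ on an algebra
is written $d(c_1,\dots,c_n)$, and operad composition is written
$d(d_1,\dots,d_n)$. We use the same notation for morphisms. Orbit
categories of non-free actions can be complicated, but the following is
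all we need to know about them.

\begin{lemma}\label{lifting}
The objects of $\D\C$ are the orbits of objects. Every morphism with
source $d\br{c_1,\dots,c_n}$ has the form $\delta\br{f_1,\dots,f_n}$,
where $\delta$ has source $d$ and $f_i$ has source $c_i$.
\end{lemma}

If $\C$ is an algebra, so is the arrow category $\C^{[1]}$, and its
source, target, identity and composition functors are algebra maps. An
\emph{algebra $2$-cell} is a natural transformation given by an algebra
map into $\C^{[1]}$. We write $F^\sharp:\D\A\to\C$ for the algebra map
extending a functor $F:\A\to\C$. A transformation
$\theta:F\Rightarrow F'$ extends uniquely to an algebra $2$-cell
$\theta^\sharp:F^\sharp\Rightarrow F'^\sharp$, and extension preserves
identities and composites.

\begin{definition}
Let $Y=(Y_0,Y_1,Y_2)$ be a $2$-truncated simplicial category, with faces
$\partial_i$ and degeneracies $s_i$. A \emph{cocone} on $Y$ with vertex
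$\C$ consists of a functor $F:Y_0\to\C$ and a natural transformation
$\theta:F\partial_1\Rightarrow F\partial_0$ of functors on $Y_1$, such
that
\[
\theta_{s_0y}=\id\quad(y\in Y_0),\qquad
\theta_{\partial_1w}=\theta_{\partial_0w}\circ\theta_{\partial_2w}
\quad(w\in Y_2).
\]
The \emph{realization} $|Y|$, also called the codescent object, is the
vertex of the universal cocone.
\end{definition}

Thus $|Y|$ is obtained from $Y_0$ by adjoining an arrow $\theta_u$ for
each object $u$ of $Y_1$ and imposing naturality and the two displayed
relations. The next lemma replaces the Cartesian property used in
\cite{E}. Its first assertion is well known (compare \cite{La}).

\begin{lemma}\label{realization}
Realization preserves finite products and sends a constant diagram to its
value. If $Y$ is a $2$-truncated simplicial $\D$-algebra, then $|Y|$ is a
$\D$-algebra. Algebra maps $|Y|\to\C$ correspond to the cocones
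$(F,\theta)$ in which $F$ is an algebra map and $\theta$ is an algebra
$2$-cell.
\end{lemma}

\section{The Definition of $\D$-multicategories}

As in \cite{E}, we call a discrete fibration a \emph{target cover}. This
is a functor along which each morphism lifts uniquely once its target has
been lifted, so that its domain is the category of elements of a
presheaf. Instead of imposing a presheaf structure on a set of
operations, we work with its category of elements throughout.

\begin{definition}\label{multicategory}
A \emph{$\D$-multicategory} $M$ consists of the following data.
\begin{enumerate}
\item A set $M_0$ of objects.
\item A category $M_1$, whose objects we call \emph{operations}, with a
functor $T:M_1\to M_0$ and a target cover $S:M_1\to\D M_0$.
\item A unit $I:M_0\to M_1$.
\item A composition functor $\gamma:M_2\to M_1$, written
$(f,u)\mapsto f\circ u$. Here $M_2=M_1\times_{\D M_0}\D M_1$ is the
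pullback of $S$ and $\D T$, with projections $p_1$ and $p_2$.
\end{enumerate}
We require the following equalities of functors.
\begin{enumerate}
\item[(M1)] $SI=\eta$, $TI=\id$, $T(f\circ u)=Tf$, and
$S(f\circ u)=\mu\,\D S(u)$.
\item[(M2)] $I(Tf)\circ\br{f}=f=f\circ\D I(Sf)$.
\item[(M3)] $(f\circ\D p_1(w))\circ\mu\,\D p_2(w)=f\circ\D\gamma(w)$ for
$f\in M_1$ and $w\in\D M_2$ with $Sf=\D(Tp_1)(w)$.
\end{enumerate}
A \emph{multifunctor} is a pair of functors $M_0\to M_0'$ and
$M_1\to M_1'$ commuting with $S$, $T$, $I$ and $\gamma$.
\end{definition}

We write $M(a;y)$ for the set of operations with source $a\in\D M_0$ and
target $y\in M_0$. This is a presheaf in $a$, and we write $f\cdot\alpha$
for the action of a morphism $\alpha$ of $\D M_0$. A multifunctor is
\emph{fully faithful} if it is bijective on each $M(a;y)$. A subset $X$
of $M_0$ spans a full submulticategory, whose category of operations is
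the pullback of $M_1$ to $\D X\times X$.

For the terminal operad, the source of an operation is a finite multiset
of objects. To compose it with a multiset of operations one needs only
that their targets add up to that source. No matching of inputs with
outputs is chosen.

\section{The Underlying $\D$-multicategory of a $\D$-algebra}

Let $\C$ be a $\D$-algebra, and let $\xi:\D\C_0\to\C$ be the algebra map
extending the inclusion of the objects. Put $(U\C)_0=\C_0$, and let
$(U\C)_1$ be the comma category of $\xi$ and $\C_0\to\C$. Then
\[
U\C(a;c)=\C(\xi a,c),
\]
and $\alpha$ acts by precomposition with $\xi\alpha$. There is a
tautological transformation $\kappa:\xi S\Rightarrow T$, which extends to
$\kappa^\sharp:\xi\mu\,\D S\Rightarrow\xi\,\D T$. We define units and
composition by
\[
\kappa_{Ic}=\id_c,\qquad
\kappa_{f\circ u}=\kappa_f\circ\kappa^\sharp_u.
\]
In other words, $f\circ d\br{g_1,\dots,g_n}$ is the composite of $f$ with
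$d(g_1,\dots,g_n)$ in $\C$.

\begin{proposition}\label{underlying}
These data form a $\D$-multicategory $U\C$, functorially in $\C$. If
$\DD$ is $\Sigma$-free, then the category of $\D$-multicategories and the
functor $U$ agree with those of \cite{E}.
\end{proposition}

\section{The left adjoint}

A $\D$-multicategory $M$ determines a $2$-truncated simplicial algebra
$\D M_\bullet=(\D M_0,\D M_1,\D M_2)$. Between degrees $0$ and $1$ its
structure maps are
\[
\partial_0=\D T,\qquad\partial_1=\mu\,\D S,\qquad s_0=\D I,
\]
and between degrees $1$ and $2$ they are
\begin{gather*}
\partial_0=\D p_1,\qquad\partial_1=\D\gamma,\qquad
\partial_2=\mu\,\D p_2,\\
s_0=\D(\id,(\D I)S),\qquad s_1=\D(IT,\eta).
\end{gather*}
We define
\[
LM=|\D M_\bullet|,
\]
which is a $\D$-algebra by Lemma \ref{realization}. It has the objects of
$\D M_0$, and it is generated by the morphisms of $\D M_0$ and the arrows
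$\theta_u$ for $u\in\D M_1$. For an operation $f$, write
$\bar f=\theta_{\br{f}}:Sf\to\br{Tf}$. Then
$\theta_{d\br{g_1,\dots,g_n}}=d(\bar g_1,\dots,\bar g_n)$, and the cocone
relations give
\begin{equation}\label{relations}
\overline{Iy}=\id,\qquad
\overline{f\cdot\alpha}=\bar f\circ\alpha,\qquad
\overline{f\circ u}=\bar f\circ\theta_u.
\end{equation}
Morphisms of $LM$ have the following normal form, which need not be
unique.

\begin{proposition}\label{normalform}
Every morphism $a\to d\br{y_1,\dots,y_n}$ of $LM$ can be written as
$d(\bar f_1,\dots,\bar f_n)\circ\alpha$, where $f_i\in M(a_i;y_i)$ and
$\alpha:a\to d(a_1,\dots,a_n)$ is a morphism of $\D M_0$.
\end{proposition}

We can now state the first main theorem.

\begin{theorem}\label{main}
Let $\DD$ be any operad of $G$-categories.
\begin{enumerate}
\item The functor $L$ is left adjoint to $U$.
\item The unit $\un:M\to ULM$, given by $y\mapsto\br{y}$ and
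$f\mapsto\bar f$, is fully faithful and injective on objects.
\item The counit $\e:LU\C\to\C$ has a right adjoint in $G$-categories.
\item The functor $U$ is monadic.
\item The functor $L$ is comonadic.
\end{enumerate}
\end{theorem}

When $\DD$ is $\Sigma$-free, part (1) is Elmendorf's theorem, and our $L$
is isomorphic to his by uniqueness of adjoints. Part (5) says that the
$\D$-multicategories are precisely the coalgebras for the comonad $LU$ on
$\D$-algebras.

\section{The homotopy theory of $\D$-multicategories}\label{homotopy}

The nerve $N$ takes $\D$-algebras to $N\DD$-algebras in simplicial
$G$-sets. A map of $N\DD$-algebras is a \emph{weak equivalence} if it is
a weak homotopy equivalence on $H$-fixed points for every subgroup $H$ of
$G$. We call a map of $\D$-algebras a weak equivalence if its nerve is
one, and a multifunctor a weak equivalence if its image under $L$ is one.

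Two functors preserving weak equivalences are \emph{inverse homotopy
equivalences} if both composites are joined to the identity by zigzags of
natural weak equivalences. Such functors induce equivalences of homotopy
categories and of $\infty$-categorical localizations.

\begin{corollary}\label{LU}
For every $\DD$, the unit and counit are weak equivalences, and $L$ and
$U$ are inverse homotopy equivalences.
\end{corollary}

Let $K(\Z,2)$ be the usual simplicial abelian group, with trivial
$G$-action. It is an $N\DD$-algebra for every $\DD$, with all operations
acting by addition. Our second main theorem is the following.

\begin{theorem}\label{second}
For an operad $\DD$ of $G$-categories the following are equivalent.
\begin{enumerate}
\item $\DD$ is $\Sigma$-free.
\item The functor $N$ from $\D$-algebras to $N\DD$-algebras is a homotopy
equivalence.
\item The functor $NL$ from $\D$-multicategories to $N\DD$-algebras is a
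homotopy equivalence.
\item $K(\Z,2)$ is joined to the nerve of some $\D$-algebra by a zigzag
of weak equivalences of $N\DD$-algebras.
\end{enumerate}
\end{theorem}

For example, the theorem applies to the $N_\infty$ operads governing
Rubin's normed symmetric monoidal categories \cite{R}.

We now describe the inverse in (2). Suppose that $\DD$ is $\Sigma$-free.
The nerve commutes with orbits of free actions, so $N\D K$ is the free
$N\DD$-algebra on $NK$ for any category $K$. If $X$ is an $N\DD$-algebra,
a map $x:NK\to X$ therefore extends to an algebra map
$x^\sharp:N\D K\to X$.

Let $\Delta/X$ be the category of simplices of $X$. An object
$b=d\br{x_1,\dots,x_n}$ of $\D(\Delta/X)$, with $x_i:\Delta^{k_i}\to X$,
determines
\begin{gather*}
K_b=[k_1]\amalg\dots\amalg[k_n],\qquad
x_b=(x_1,\dots,x_n):NK_b\to X,\\
t_b=d\br{k_1,\dots,k_n}\in\D K_b,
\end{gather*}
where $k_i$ also denotes the last element of the $i$th summand. By
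freeness, two representatives of $b$ differ by a unique permutation, and
we use it to identify the two resulting triples.

\begin{definition}\label{R}
The category $RX$ has the objects of $\D(\Delta/X)$. A morphism $b'\to b$
is a pair $(u,\alpha)$, where $u:K_{b'}\to\D K_b$ is a functor with
$x_b^\sharp\circ Nu=x_{b'}$, and $\alpha:u^\sharp(t_{b'})\to t_b$ is a
morphism of $\D K_b$. Identities are the pairs $(\eta,\id)$, and
composition is
\[
(u,\alpha)\circ(u',\alpha')
=(u^\sharp u',\ \alpha\circ u^\sharp(\alpha')).
\]
\end{definition}

\begin{proposition}\label{inverse}
If $\DD$ is $\Sigma$-free, then $RX$ is naturally a $\D$-algebra, and
there is a natural weak equivalence of $N\DD$-algebras
$\lambda:NRX\to X$.
\end{proposition}

The necessity of freeness comes from the following statement, which
involves no operad.

\begin{theorem}\label{obstruction}
Let $\C$ be a small category with simply connected nerve, let $c$ be an
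object, and let $p\ge2$. Suppose that $m:\C^p\to\C$ is a functor
invariant under cyclic permutation of its variables. Let $\phi$ be the
endomorphism of $H_2(N\C;\Q)$ induced by $m(-,c,\dots,c)$. Then every
element of $H_2(N\C;\Q)$ is annihilated by a power of $\phi$.
\end{theorem}

Finally, let $G$ be finite, let $\PP_G$ be the equivariant
Barratt--Eccles operad of \cite{GM}, and let $\KK_G$ be the Guillou--May
$K$-theory functor on its algebras. This functor is defined through
classifying spaces and inverts weak equivalences. Lenz
\cite[Theorem B]{Le} proved that it exhibits the $\infty$-category of
connective genuine $G$-spectra as a localization of the category of
$\PP_G$-algebras. (For the passage between strict algebras and
pseudoalgebras, see \cite{GMMO}.) Together with Corollary \ref{LU} this
gives the following, which for trivial $G$ is the result of \cite{JY}.

\begin{corollary}\label{spectra}
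For $\DD=\PP_G$, the functor $\KK_GL$ exhibits connective genuine
$G$-spectra as a localization of the category of $\D$-multicategories.
The $G$-spectrum $\KK_G\C$ is naturally equivalent to $\KK_GLU\C$, and so
depends only on $U\C$.
\end{corollary}

\section{Other $2$-monads}

Definition \ref{multicategory} and the construction of $U$ make sense for
any $2$-monad $\D$ on $\Cat$. In this section $G$ is trivial. Recall that
a $2$-monad is \emph{strongly finitary} if it is the left Kan extension
of its restriction to finite sets \cite{KL}. Its algebras are then
categories with actions $\D(\{1,\dots,n\})\times\C^n\to\C$ satisfying
equations in which variables may be repeated or omitted.

\begin{theorem}\label{twomonads}
Let $\D$ be an accessible $2$-monad on $\Cat$.
\begin{enumerate}
\item The functor $U$ has a left adjoint and is monadic.
\item If $\D$ is strongly finitary, then the left adjoint is
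$|\D M_\bullet|$, the unit is fully faithful, and the counit has a right
adjoint.
\item For the strongly finitary $2$-monad whose algebras are the abelian
group objects in $\Cat$, the left adjoint is not comonadic.
\end{enumerate}
\end{theorem}

\part{Proofs}

\section{Orbit Categories and Realizations}

\begin{proof}[Proof of Lemma \ref{lifting}]
Let a group $\Gamma$ act on a category $\A$. The object functor
$\Cat\to\Set$ preserves colimits, so the objects of $\A/\Gamma$ are the
orbits of objects. The images of the morphisms of $\A$ generate
$\A/\Gamma$, since the subcategory they generate has the same universal
property. Given a composable string of such images and a lift of its
source, translate the morphisms one at a time by elements of $\Gamma$ so
that they form a composable string in $\A$ starting at that lift. The
composite of this string is the required representative.
\end{proof}

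\begin{proof}[Proof of Lemma \ref{realization}]
A cocone on $Y$ with vertex $\C$ is the same as a map of $2$-truncated
simplicial categories $Y\to\C^{[\bullet]}$. Let $\hat Y$ be the
coskeleton of $Y$. Since $\C^{[\bullet]}$ is $2$-coskeletal, cocones are
also the simplicial maps $\hat Y\to\C^{[\bullet]}$. The left adjoint
$\tau_1$ of the nerve preserves colimits and finite products, so
\[
|Y|\cong\int^{q}[q]\times\hat Y_q
\cong\tau_1\Big(\int^q\Delta^q\times N\hat Y_q\Big)
\cong\tau_1\operatorname{diag}N\hat Y.
\]
The coskeleton, $N$, the diagonal and $\tau_1$ all preserve finite
products, and hence so does realization. On a constant diagram the first
cocone relation forces $\theta=\id$, so the realization is the constant
value.

Now let $Y$ be a diagram of algebras. Realizing the actions
$\DD(n)\times Y^n\to Y$ gives functors $\DD(n)\times|Y|^n\to|Y|$, and
these satisfy the algebra axioms by functoriality. The universal cocone
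on $\DD(n)\times Y^n$ is the product of the universal cocones on the
factors. So naturality of the universal cocone $(F,\theta)$ on $Y$ says
that $F$ is an algebra map and $\theta$ is an algebra $2$-cell.

A functor $H:|Y|\to\C$ is an algebra map exactly when, for each $n$, two
functors $\DD(n)\times|Y|^n\to\C$ agree. They agree exactly when their
cocones on $\DD(n)\times Y^n$ agree, which says that $HF$ is an algebra
map and $H\theta$ is an algebra $2$-cell.
\end{proof}

\section{The Underlying $\D$-multicategory: Proofs}\label{underlyingproofs}

\begin{proof}[Proof of Proposition \ref{underlying}]
A functor into the comma category $(U\C)_1$ consists of a functor $S'$
into $\D\C_0$, a functor $T'$ into $\C_0$, and a transformation
$\xi S'\Rightarrow T'$. Hence (M1) and the formulas for $\kappa$ define
functors $I$ and $\gamma$, and $S$ is a target cover.

Axiom (M2) holds because $\kappa^\sharp\eta=\kappa$ and
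$\kappa^\sharp\,\D I=(\kappa I)^\sharp=\id$. Extending the identity
$\kappa\gamma=(\kappa p_1)\circ(\kappa^\sharp p_2)$ to the free algebra
on $(U\C)_2$ gives
\[
\kappa^\sharp_{\D\gamma(w)}
=\kappa^\sharp_{\D p_1(w)}\circ\kappa^\sharp_{\mu\D p_2(w)}.
\]
Composing with $\kappa_f$ gives (M3). Algebra maps preserve all of this
structure.

Suppose now that $\DD$ is $\Sigma$-free. Then $\D$ preserves target
covers \cite[Theorem 2.6]{E}, so $\D M_0\to\D(*)$ is a target cover. By
\cite[Theorem 4.1]{E}, a target cover $S:M_1\to\D M_0$ is the same as a
presheaf over $\D(*)$ with a presheaf map to the objects of $\D M_0$. The
functor $T$ is a function invariant under the presheaf action. These are
the source and target data of \cite[Section 3]{E}.

The functor $\D M_1\to\D^2(*)$ is again a target cover, and so is $p_2$,
being a pullback of $S$. Thus $M_2$ is the category of elements of the
presheaf of composables in \cite{E}. A functor $\gamma$ satisfying (M1)
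is then the same as a presheaf map over $\mu:\D^2(*)\to\D(*)$ that
preserves sources and targets. Axioms (M2) and (M3) compare functors into
$M_1$ having the same composite with the target cover $S$. They can
therefore be checked on objects, where they are the unit and
associativity axioms of \cite{E}. Under this dictionary the maps of
multicategories agree, and our formulas for $U\C$ are those of
\cite[Section 4]{E}.
\end{proof}

\section{The left adjoint: the adjunction and normal forms}\label{adjunction}

We first check that $\D M_\bullet$ satisfies the simplicial identities.
On $\D M_2$, the identity $\partial_0\partial_1=\partial_0\partial_0$ is
the target axiom for $\gamma$. The source axiom for $\gamma$ and the
definition of $M_2$ give, respectively,
\begin{align*}
\partial_1\partial_1&=\mu\,\D\mu\,\D^2S\,\D p_2
=\mu\,\D S\,\mu\,\D p_2=\partial_1\partial_2,\\
\partial_1\partial_0&=\mu\,\D^2T\,\D p_2
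=\D T\,\mu\,\D p_2=\partial_0\partial_2.
\end{align*}
On $\D M_0$, we have $\partial_0s_0=\partial_1s_0=\id$ and
$s_0s_0=s_1s_0$ by (M1). On $\D M_1$, the identities
$\partial_1s_0=\partial_1s_1=\id$ are (M2). The remaining identities
$\partial_0s_0=\partial_2s_1=\id$, $\partial_2s_0=s_0\partial_1$ and
$\partial_0s_1=s_0\partial_0$ follow from the definitions and the monad
laws.

\begin{proof}[Proof of Theorem \ref{main}(1)]
By Lemma \ref{realization}, algebra maps $LM\to\C$ correspond to cocones
$(F,\theta)$ on $\D M_\bullet$ consisting of an algebra map and an
algebra $2$-cell. We show that these correspond naturally to
multifunctors $M\to U\C$.

An algebra map $F:\D M_0\to\C$ has the form $\xi\,\D F_0$ for a unique
$F_0:M_0\to\C_0$. An algebra $2$-cell
$\theta:F\partial_1\Rightarrow F\partial_0$ is the extension of a unique
transformation $\xi(\D F_0)S\Rightarrow F_0T$ on $M_1$. That
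transformation is the same as a functor $F_1:M_1\to(U\C)_1$ with
$SF_1=(\D F_0)S$ and $TF_1=F_0T$. In these terms
$\theta=\kappa^\sharp\,\D F_1$.

The cocone relations are equalities of algebra $2$-cells on the free
algebras $\D M_0$ and $\D M_2$, so they hold if and only if they hold on
the generators. On $\br{y}$ and $\br{(f,u)}$ they read
\[
\kappa_{F_1Iy}=\id,\qquad
\kappa_{F_1(f\circ u)}=\kappa_{F_1f}\circ\kappa^\sharp_{\D F_1(u)}.
\]
These say precisely that $(F_0,F_1)$ preserves $I$ and $\gamma$.
\end{proof}

The proof shows that the unit is as stated in Theorem \ref{main}(2), and
that the counit satisfies $\e(a)=\xi a$ and $\e(\bar f)=\kappa_f$.

\begin{proof}[Proof of Proposition \ref{normalform}]
Two expressions $d\br{y_1,\dots,y_n}$ for the same object differ by a
permutation, and applying it to the $f_i$ shows that the existence of a
normal form does not depend on the expression chosen. Identities have
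normal forms, with $f_i=Iy_i$. So it suffices to show that morphisms with
normal forms are closed under postcomposition with generators.

Let $\psi=d(\bar f_1,\dots,\bar f_n)\circ\alpha$ be in normal form. By
Lemma \ref{lifting}, a morphism of $\D M_0$ out of the target of $\psi$
has the form $\delta\br{y_1,\dots,y_n}$ with $\delta:d\to d'$. Then
\[
\delta\br{y_1,\dots,y_n}\circ\psi
=d'(\bar f_1,\dots,\bar f_n)\circ\delta(a_1,\dots,a_n)\circ\alpha,
\]
which is a normal form.

Next consider $\theta_u$ with $u=e\br{g_1,\dots,g_r}$. Write
$Sg_j=d_j\br{y_{j*}}$, where $y_{j*}$ is a list. The source of $\theta_u$
is $e(d_1,\dots,d_r)\br{y_{1*},\dots,y_{r*}}$. Using this expression for
the target of $\psi$, we have
$\psi=e(d_1(\bar f_{1*}),\dots,d_r(\bar f_{r*}))\circ\alpha$. By
\eqref{relations},
\[
\theta_u\circ\psi=e(\bar h_1,\dots,\bar h_r)\circ\alpha,
\qquad h_j=g_j\circ d_j\br{f_{j*}}.\qedhere
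\]
\end{proof}

\section{The adjunction structure I: the unit and counit}\label{unitcounit}

\begin{proof}[Proof of Theorem \ref{main}(2)]
The map $y\mapsto\br{y}$ is injective. Fix $z\in M_0$ and consider the
presheaf $P=M(-;z)$ on $\D M_0$. For an object $u$ of $\D M_1$, define
\[
P(\partial_0u)\to P(\partial_1u),\qquad f\mapsto f\circ u.
\]
These maps are natural in $u$. Indeed, a morphism $\beta:u'\to u$ lifts
to a morphism $(f\cdot\partial_0\beta,u')\to(f,u)$ of $M_2$, whose image
under $\gamma$ lies over $\partial_1\beta$. Hence
\[
(f\cdot\partial_0\beta)\circ u'=(f\circ u)\cdot\partial_1\beta.
\]
The second equality in (M2) and the equality (M3) are the two relations
for a cocone with vertex $\Set^\op$. So $P$ extends to a presheaf on
$LM$.

By \eqref{relations}, the map $f\mapsto\bar f$ commutes with the action
of the generators of $LM$. It is therefore a map of presheaves
$P\to LM(-,\br{z})$. The element $Iz\in P(\br{z})$ gives a map
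$\psi\mapsto Iz\cdot\psi$ in the other direction. The two are inverse,
since
\[
Iz\cdot\bar f=Iz\circ\br{f}=f,\qquad
\overline{Iz\cdot\psi}=\overline{Iz}\circ\psi=\psi.
\]
Finally, $LM(a,\br{z})=ULM(\D\eta(a);\br{z})$, so the unit is fully
faithful.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Define $\nu:\C\to LU\C$ by $\nu(c)=\br{c}$ and $\nu(f)=\bar f$, regarding
$f:c\to c'$ as an element of $U\C(\br{c};c')$. This is a functor by
\eqref{relations}, and $\e\nu=\id$. By part (2) and the formula
$\e(\bar f)=\kappa_f$, the map
\[
\e:LU\C(a,\nu c)\to\C(\e a,c)
\]
is a bijection. Hence $\e$ is left adjoint to $\nu$, with identity
counit. The unit $a\to\nu\e a$ is the unique morphism that $\e$ sends to
an identity, so it is equivariant.
\end{proof}

\begin{proof}[Proof of Corollaries \ref{LU} and \ref{spectra}]
The adjunction between $\e$ and $\nu$ restricts to $H$-fixed categories
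for every $H$, and adjoint functors induce homotopy equivalences of
nerves. So $\e$ is a weak equivalence. Since $\e_{LM}\circ L\un=\id$, so
is $\un$. The functor $L$ preserves weak equivalences by definition, and
$U$ does so by naturality of $\e$. This proves Corollary \ref{LU}.

In particular $L$ induces an equivalence between the localizations at the
weak equivalences. The functor $\KK_G$ factors through the localization
of the algebras, so Corollary \ref{spectra} follows from the theorem of
Lenz quoted before its statement.
\end{proof}

\section{The adjunction structure II: monadicity}\label{monadicity}

\begin{proof}[Proof of Theorem \ref{main}(4)]
A $\D$-multicategory $M$ has an underlying category $VM$, with objects
$M_0$, morphism sets $M(\br{x};y)$, and composition $g\circ\br{f}$. The
composite $VU$ is the forgetful functor from algebras to categories, so
$U$ reflects isomorphisms. By Beck's theorem it remains to show that
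$U$-split pairs have coequalizers, and that $U$ preserves them.

Let $\A\rightrightarrows\B$ be a pair of algebra maps, and let
$r:U\B\to M$ be a split coequalizer of their images, with section $i$.
Applying $V$ gives a split coequalizer of categories. Hence $\C=VM$ has a
unique algebra structure for which $Vr:\B\to\C$ is an algebra map, and
this map is the coequalizer in algebras. The multifunctor
$U(Vr):U\B\to U\C$ factors as $kr$ for a unique $k:M\to U\C$, and $Vk$ is
the identity. We must show that $k$ is fully faithful.

Fix $a\in\D M_0$ and put $b=\D i(a)$. Let $u_b\in U\B(b;\xi b)$ be given
by the identity of $\xi b$, and let $u_a=r(u_b)\in M(a;\xi a)$. Then
$k(u_a)$ is given by the identity of $\xi a$. So the map
\[
\C(\xi a,z)\to M(a;z),\qquad g\mapsto g\circ\br{u_a},
\]
is a section of $k$. It is also surjective. Given $f\in M(a;z)$, we have
$i(f)=h\circ\br{u_b}$ for a morphism $h:\xi b\to iz$ of $\B$, and then
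$f=ri(f)=r(h)\circ\br{u_a}$. Thus $k$ is an isomorphism.
\end{proof}

\section{The adjunction structure III: comonadicity}

We prove Theorem \ref{main}(5) by showing that the comparison functor
$M\mapsto(LM,L\un)$ to $LU$-coalgebras is fully faithful and essentially
surjective.

The comparison functor is faithful because $\un$ is a monomorphism. For
fullness, let $H:LM\to LM'$ be a coalgebra map with adjoint
$h:M\to ULM'$, so that $Lh=L\un\circ H$. Evaluate this on $\br{x}$, and
write $hx=d\br{y_1,\dots,y_n}$. We get
\[
\br{hx}=d\br{\br{y_1},\dots,\br{y_n}},
\]
which forces $n=1$ and $d=1$. Thus $h$ takes objects into the image of
$\un$. By Theorem \ref{main}(2) we have $h=\un h'$ for a multifunctor
$h':M\to M'$, and then $H=Lh'$.

For essential surjectivity, fix a coalgebra $\zeta:\C\to LU\C$. Thus
$\e\zeta=\id$ and $LU\zeta\circ\zeta=L\un\circ\zeta$. Let $X$ be the set
of objects $x$ with $\zeta x=\br{x}$, and let $j:M\to U\C$ be the
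inclusion of the full submulticategory on $X$. Put $\B=LM$, and let
$F=\e\circ Lj:\B\to\C$.

The multifunctors $U\zeta\circ j$ and $\un\circ j$ agree on objects. On
an operation, their values lie in a common set on which $U\e$ is
injective, by Theorem \ref{main}(2), and $U\e$ sends both to the original
operation. So the two multifunctors are equal, and passing to adjoints
gives
\begin{equation}\label{coalgebramap}
\zeta F=Lj=LUF\circ L\un.
\end{equation}
Hence $F$ is a coalgebra map. The next three lemmas show that it is an
isomorphism.

\begin{lemma}
The functor $F$ is bijective on objects.
\end{lemma}

\begin{proof}
The functor $Lj$ is injective on objects, so $F$ is too by
\eqref{coalgebramap}. Given $c\in\C_0$, write
$\zeta c=d\br{c_1,\dots,c_n}$. Coassociativity gives
\[
d\br{\zeta c_1,\dots,\zeta c_n}=d\br{\br{c_1},\dots,\br{c_n}}.
\]
So for each $i$ there is a $k$ with $\zeta c_i=\br{c_k}$, and applying
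$\e$ gives $c_i=c_k$. Thus every $c_i$ lies in $X$, and
$c=\e\zeta c=F(d\br{c_1,\dots,c_n})$.
\end{proof}

\begin{lemma}
The functor $F$ is full.
\end{lemma}

\begin{proof}
Let $\phi:Fa\to Fb$, where $b=d\br{x_1,\dots,x_n}$. By
\eqref{coalgebramap}, $\zeta\phi$ is a morphism $a\to b$ in $LU\C$. Write
it in normal form as $d(\bar f_1,\dots,\bar f_n)\circ\alpha$. The
morphism $\alpha$ of $\D\C_0$ has its source in $\D X$, so by Lemma
\ref{lifting} it comes from $\D X$. In particular the source of each
$f_i$ lies in $\D X$, and so each $f_i$ is an operation of $M$. Hence
$\zeta\phi=Lj(\psi)$ for some $\psi:a\to b$ in $\B$, and
$\phi=\e\zeta\phi=F\psi$.
\end{proof}

The last step needs more care. Without freeness, the relations in $LU\C$
between morphisms coming from $M$ can pass through objects outside $M$.

\begin{lemma}
The functor $F$ is faithful.
\end{lemma}

\begin{proof}
Identify $\B_0$ with $\C_0$ by means of $F$. The multifunctor $UF$ is then
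the identity on objects and is surjective on each set of operations. It
is bijective on operations with target $x\in X$, because the composite
\[
M(b;x)\to\B(b,\br{x})\to\C(Fb,x)
\]
is the identity and its first map is a bijection.

Fix an object $w=d\br{x_1,\dots,x_r}$ of $\B$, and consider the presheaf
\[
W=LU\B(-,L\un(w))
\]
on $LU\B$. We claim that if two objects $u,u'$ of $\D(U\B)_1$ have the
same image in $\D(U\C)_1$, then $\theta_u$ and $\theta_{u'}$ act in the
same way on $W$.

Write $u=e\br{g_1,\dots,g_n}$ and $u'=e\br{g_1',\dots,g_n'}$ with
$UF(g_i)=UF(g_i')$. Then $g_i$ and $g_i'$ have the same source $a_i$ and
the same target $y_i$. By Proposition \ref{normalform} and Lemma
\ref{lifting}, any $\phi\in W(e\br{y_1,\dots,y_n})$ has the form
\[
\phi=d(\bar h_1,\dots,\bar h_r)\circ\delta\br{y_1,\dots,y_n},
\]
where $\delta:e\to e'$ and $h_k$ is an operation of $U\B$ with target
$x_k$. The target of $\delta\br{y_1,\dots,y_n}$ is $d(Sh_1,\dots,Sh_r)$.
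After permuting the indices $1,\dots,n$, we may therefore assume that
$e'=d(d_1,\dots,d_r)$ and $Sh_k=d_k\br{y_{k*}}$, where
$y_{1*},\dots,y_{r*}$ are consecutive blocks of $y_1,\dots,y_n$. Now
\[
\delta\br{y_1,\dots,y_n}\circ\theta_u
=e'(\bar g_1,\dots,\bar g_n)\circ\delta(a_1,\dots,a_n),
\]
and so
\[
\phi\circ\theta_u
=d(\bar l_1,\dots,\bar l_r)\circ\delta(a_1,\dots,a_n),
\qquad l_k=h_k\circ d_k\br{g_{k*}}.
\]
The same formula holds for $u'$, with $l_k'=h_k\circ d_k\br{g'_{k*}}$.
The operations $l_k$ and $l_k'$ have target $x_k\in X$ and the same image
under $UF$. They are therefore equal, which proves the claim.

The presheaf $W$ is a cocone on $\D(U\B)_\bullet$ with vertex $\Set^\op$.
Every operation of $U\C$ lifts to $U\B$. Every morphism of $(U\C)_1$
lifts as well, since both functors $S$ are target covers of $\D\C_0$.
Hence all objects of $\D(U\C)_1$ and $\D(U\C)_2$ lift, and by Lemma
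\ref{lifting} so do all morphisms of $\D(U\C)_1$. By the claim we may
define the action of $\theta_v$, for $v\in\D(U\C)_1$, using any lift of
$v$. Naturality and the cocone relations follow by lifting. So $W$
factors through $LUF$.

Now suppose that $\psi,\psi':b\to w$ satisfy $F\psi=F\psi'$. By
\eqref{coalgebramap}, the morphisms $L\un(\psi)$ and $L\un(\psi')$ have
the same image under $LUF$, so they act in the same way on $W$. Acting on
the identity of $L\un(w)$ gives $L\un(\psi)=L\un(\psi')$. Applying $\e$
gives $\psi=\psi'$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{The homotopy theory: the inverse to the nerve}

In this section $\DD$ is $\Sigma$-free. Definition \ref{R} gives a
category, because $(u^\sharp u')^\sharp=u^\sharp u'^\sharp$ and
\begin{equation}\label{kleisli}
x_b^\sharp\circ Nu^\sharp=x_{b'}^\sharp
\end{equation}
for every morphism $(u,\alpha):b'\to b$. Both identities compare algebra
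maps that agree on generators.

\begin{proof}[Proof of Proposition \ref{inverse}]
We begin with the algebra structure. On objects we use that of
$\D(\Delta/X)$. If $b=e(b_1,\dots,b_r)$, then
\[
K_b=\coprod_jK_{b_j},\qquad x_b=(x_{b_1},\dots,x_{b_r}),\qquad
t_b=e(t_{b_1},\dots,t_{b_r}),
\]
where each $\D K_{b_j}$ is regarded as a subalgebra of $\D K_b$. Given
$\delta:e'\to e$ in $\DD(r)$ and morphisms $(u_j,\alpha_j):b_j'\to b_j$,
set
\[
\delta\big((u_1,\alpha_1),\dots,(u_r,\alpha_r)\big)
=\big(u,\ \delta(\alpha_1,\dots,\alpha_r)\big),
\]
where $u$ restricts to $u_j$ on $K_{b_j'}$. Since $u^\sharp$ is an
algebra map, this is a morphism $e'(b_1',\dots,b_r')\to b$, and the
construction preserves composition. Its associativity, unit and symmetry
laws are those of the algebras $\D K_b$.

An element $g\in G$ sends $b=d\br{x_1,\dots,x_n}$ to
$gb=(gd)\br{gx_1,\dots,gx_n}$. It identifies $K_b$ with $K_{gb}$ summand
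by summand. Together with its action on $\DD$, this gives an isomorphism
$g:\D K_b\to\D K_{gb}$ such that $gt_b=t_{gb}$ and
$x_{gb}^\sharp\circ Ng=g\circ x_b^\sharp$. The formula
$g(u,\alpha)=(gug^{-1},g\alpha)$ defines an action on $RX$ compatible
with the algebra structure. A map $X\to X'$ acts on the simplices $x_i$
and leaves the pairs $(u,\alpha)$ unchanged, so $R$ is a functor.

Next we define $\lambda$. Let $\beta=(b_0\to\dots\to b_q)$ be a simplex
of $NRX$, with composites $(u_{ij},\alpha_{ij}):b_i\to b_j$. Define a
functor $\hat\beta:[q]\to\D K_{b_q}$ by
\[
\hat\beta(i)=u_{iq}^\sharp(t_{b_i}),\qquad
\hat\beta(i\le j)=u_{jq}^\sharp(\alpha_{ij}),
\]
and put $\lambda(\beta)=x_{b_q}^\sharp(\hat\beta)$. For
$\omega:[l]\to[q]$ we have
\[
\hat\beta\circ\omega
=u_{\omega(l)q}^\sharp\circ\widehat{\omega^*\beta},
\]
so $\lambda$ is simplicial by \eqref{kleisli}. If $c$ is a $q$-simplex of
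$N\DD(r)$ and $\beta=c(\beta_1,\dots,\beta_r)$, then
$\hat\beta=c(\hat\beta_1,\dots,\hat\beta_r)$. Since $x_{b_q}^\sharp$ is an
algebra map, so is $\lambda$. It is equivariant and natural in $X$ by
construction.

It remains to show that $\lambda$ is a weak equivalence. Define an
equivariant functor $\iota:\Delta/X\to RX$ by $\iota(x)=\br{x}$, sending
a morphism $\omega:[l]\to[k]$ to the pair consisting of $\eta\omega$ and
the image under $\eta$ of $\omega(l)\le k$. The composite
$\lambda\circ N\iota$ is the last vertex map $N(\Delta/X)\to X$. The last
vertex map of any simplicial set is a weak equivalence
\cite[Theorem 18.9.3]{Hi}, and $(\Delta/X)^H=\Delta/X^H$. So it suffices
to show that each
\[
\iota^H:\Delta/X^H\to(RX)^H
\]
induces a weak equivalence of nerves. By Quillen's Theorem A \cite{Q},
this holds if the comma category $\iota^H/b$ is weakly contractible for
every $H$-fixed object $b$.

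For such a $b$, the group $H$ acts on $\D K_b$, fixes $t_b$, and commutes
with $x_b^\sharp$. An object of $\iota^H/b$ consists of a simplex
$x:\Delta^k\to X^H$, a functor $u:[k]\to(\D K_b)^H$ with
$x=x_b^\sharp\circ Nu$, and a morphism $\alpha:u(k)\to t_b$ of
$(\D K_b)^H$. The simplex $x$ is determined by $u$, and is automatically
fixed. The pair $(u,\alpha)$ is just a functor from $[k]$ to the slice
category $(\D K_b)^H/t_b$. Under this identification a morphism of
$\iota^H/b$ is a map $[l]\to[k]$ over that slice. Hence
\[
\iota^H/b\cong\Delta/N\big((\D K_b)^H/t_b\big).
\]
The slice has a terminal object, so this category of simplices is weakly
contractible.
\end{proof}

\begin{proof}[Proof of $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ in
Theorem \ref{second}]
By Proposition \ref{inverse}, the functor $R$ preserves weak equivalences
and $\lambda:NR\to\id$ is a natural weak equivalence. The nerve is fully
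faithful and preserves products. So for a $\D$-algebra $\C$, the map
$\lambda:NRN\C\to N\C$ is the nerve of a natural algebra map $RN\C\to\C$,
which is therefore a weak equivalence. This proves (2) from (1).
Corollary \ref{LU} gives (3) from (2). Applying a homotopy inverse of
$NL$ to $K(\Z,2)$ gives (4) from (3).
\end{proof}

\section{The homotopy theory: the necessity of freeness}

For $l\ge1$, let $Z_l$ be the category with objects $v_i$ and $e_i$,
indexed by $i\in\Z/l$, whose non-identity arrows are
$v_i\to e_i\leftarrow v_{i+1}$. Its nerve is a circle, which we orient by
increasing $i$. In particular $Z_1$ consists of two parallel arrows. A
functor $F:Z_k\times Z_l\to\C$ carries the fundamental class of the torus
to a class $[F]\in H_2(N\C;\Q)$.

We work under the hypotheses of Theorem \ref{obstruction}. Since $N\C$ is
simply connected, $H_2(N\C^p;\Q)$ is the direct sum of $p$ copies of
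$H_2(N\C;\Q)$. By cyclic invariance, $m$ induces $\phi$ on each of them.
So for functors $F_1,\dots,F_p:Z_k\times Z_l\to\C$ we have
\begin{equation}\label{additivity}
[m(F_1,\dots,F_p)]=\phi[F_1]+\dots+\phi[F_p].
\end{equation}
The plan is to represent a class by a large torus, to shrink the torus
using $m$, and to show that $\phi$ kills the classes of the smallest
tori.

\begin{lemma}\label{torus}
Every integral class in $H_2(N\C;\Q)$ is $[F]$ for some $r$ and some
$F:Z_{p^r}\times Z_{p^r}\to\C$.
\end{lemma}

\begin{proof}
By the Hurewicz theorem the class is represented by a map from $S^2$, and
hence by a map from the torus $T^2$. By simplicial approximation
\cite{K}, it is represented by a simplicial map to $N\C$ from an iterated
barycentric subdivision of a triangulation of $T^2$. That subdivision is
the nerve of a finite poset $P$. So we have an identification $|NP|=T^2$
and a functor $P\to\C$ representing the class. It suffices to find a map
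of posets $g:Z_l\times Z_l\to P$ of degree one, with $l$ a power of $p$.

For $l\ge2$, regard $Z_l\times Z_l$ as the poset of cells of the
$l\times l$ square grid on $T^2$. For a cell $a$, let $O(a)$ be the union
of the closed cells that contain $a$. Take $l=p^r$ so large that each
$O(a)$ lies in the open star of some vertex of $|NP|$. The vertices whose
open stars contain $O(a)$ form a nonempty chain in $P$. Let $g(a)$ be its
maximum. If $a'\le a$, then $O(a')\supseteq O(a)$, and so
$g(a')\le g(a)$.

A point $x$ in the barycentric simplex $a_0<\dots<a_q$ of the grid lies in
every $O(a_i)$. Thus each $g(a_i)$ is a vertex of the smallest simplex of
$|NP|$ containing $x$. The straight-line homotopy now joins the
realization of $g$ to the identity of $T^2$.
\end{proof}

\begin{lemma}\label{shrink}
Given $F:Z_{pk}\times Z_l\to\C$, there is a functor
$F':Z_k\times Z_l\to\C$ with $[F']=\phi[F]$. The same holds for the
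second factor.
\end{lemma}

\begin{proof}
Let $\rho$ rotate the first factor by $k$ steps. It generates a free
action of $\Z/p$ with quotient $Z_k\times Z_l$, and the quotient map has
degree $p$. The functor $m(F,F\rho,\dots,F\rho^{p-1})$ is invariant under
$\rho$, so it descends to a functor $F'$. Since $[F\rho^i]=[F]$, equation
\eqref{additivity} gives $p[F']=p\,\phi[F]$.
\end{proof}

\begin{lemma}\label{kill}
For every $F:Z_1\times Z_1\to\C$ we have $\phi[F]=0$.
\end{lemma}

\begin{proof}
Let $\pi:Z_1\to Z_1$ be the identity on objects and send both parallel
arrows to the first one. It factors through $[1]$, so it has degree zero.
Put
\[
F_{10}=F(\pi\times1),\qquad F_{01}=F(1\times\pi),\qquad
F_{11}=F(\pi\times\pi).
\]
All three have class zero. Consider the functors
\[
A=m(F,F_{11},F_{11},\dots,F_{11}),\qquad
B=m(F_{01},F_{10},F_{11},\dots,F_{11}).
\]
By \eqref{additivity}, $[A]=\phi[F]$ and $[B]=0$.

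On a morphism $(f,\id)$ we have $F_{01}=F$ and $F_{10}=F_{11}$, so $A$ and
$B$ agree. On a morphism $(\id,f)$ we have $F_{01}=F_{11}$ and
$F_{10}=F$. The arguments of $m$ in $B$ are then a cyclic shift of those
in $A$, so again $A$ and $B$ agree. These morphisms generate
$Z_1\times Z_1$, and hence $A=B$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{obstruction}]
It is enough to treat an integral class. Represent it by a functor $F$ on
$Z_{p^r}\times Z_{p^r}$, using Lemma \ref{torus}. After $2r$ applications
of Lemma \ref{shrink}, the class $\phi^{2r}[F]$ is represented by a
functor on $Z_1\times Z_1$. Lemma \ref{kill} gives $\phi^{2r+1}[F]=0$.
\end{proof}

\begin{proof}[Proof of $(4)\Rightarrow(1)$ in Theorem \ref{second}]
We may forget the action of $G$. Let $\C$ be an algebra as in (4), and
suppose that $\DD$ is not $\Sigma$-free. A permutation fixing a morphism
fixes its source, so some object $d\in\DD(n)$ is fixed by a permutation
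$\sigma$ of prime order $p$. Choose a $p$-cycle of $\sigma$ and an object
$c$ of $\C$. Define $m:\C^p\to\C$ by inserting the variables into $d$
along this cycle, and inserting $c$ in all other positions. Then $m$ is
invariant under cyclic permutation.

For any simply connected $N\DD$-algebra $X$, the operation $d$ induces a
map
\[
H_2(X;\Q)^n\cong H_2(X^n;\Q)\to H_2(X;\Q),
\]
and this is natural for algebra maps. For $K(\Z,2)$ it is the sum, so it
is also the sum for $N\C$. Thus $\phi$ is the identity of
$H_2(N\C;\Q)\cong\Q$, contradicting Theorem \ref{obstruction}.
\end{proof}

\section{Other $2$-monads: proofs}

\begin{proof}[Proof of Theorem \ref{twomonads}]
The construction of $U$, the simplicial identities for $\D M_\bullet$,
and the correspondence in Section \ref{adjunction} between multifunctors
and cocones of algebra maps and algebra $2$-cells use only that $\D$ is a
$2$-monad. If $\D$ is accessible, its $2$-category of algebras and strict
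maps is cocomplete \cite[Theorem 3.8]{BKP}. So there is a universal such
cocone, and its vertex gives the left adjoint. The proof in Section
\ref{monadicity} applies unchanged. This proves (1).

If $\D$ is strongly finitary, the proof of Lemma \ref{realization}
applies to the actions $\D(\{1,\dots,n\})\times\C^n\to\C$, since the
equations between them involve only finite products. So the left adjoint
is $|\D M_\bullet|$. The proofs in Section \ref{unitcounit} that the unit
is fully faithful and that the counit has a right adjoint use nothing
further. This proves (2).

For (3), let $\C$ be an abelian group object. By (2), the functor
$\e:LU\C\to\C$ is bijective on morphisms with target $\br{0}$.
Translation by an object is an automorphism of the underlying category
of an abelian group object, and $\e$ is compatible with translations. So
$\e$ is fully faithful.

Now take $\C$ to be a nontrivial abelian group, regarded as a category
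with one object. The full subcategory of $LU\C$ on the zero object is a
subalgebra that $\e$ maps isomorphically to $\C$. The inverse is an
algebra map $\zeta:\C\to LU\C$ with $\e\zeta=\id$. The maps
$LU\zeta\circ\zeta$ and $L\un\circ\zeta$ agree on the unique object, and
both become $\zeta$ after composition with the faithful functor
$\e_{LU\C}$. So $(\C,\zeta)$ is a coalgebra. However, the objects of $LM$
form the free abelian group on $M_0$. Thus $LM$ has one object only when
$M_0$ is empty, and then $LM$ is trivial. Hence this coalgebra is not
isomorphic to any $LM$.
\end{proof}

\end{document}
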